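\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Random trigonometric polynomials]{Random trigonometric polynomials without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey, Farmer and Imamo\u{g}lu showed that a cosine polynomial with iid coefficients has, on average, at least half of its zeros real. We find the asymptotics of the number of real zeros, in mean and almost surely, for every coefficient distribution other than a point mass. The expected fraction of real zeros tends to one-half exactly when the distribution has a slowly varying tail, and it is always at most $2/3+o(1)$. The fraction itself converges almost surely exactly when the variance is finite.
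\end{abstract}

\maketitle

\section{Introduction}

Consider the random trigonometric polynomial
\begin{equation}
C_a(x)=\sum_{k=L}^{M}a_k\cos(kx),\qquad 0\le L<M,
\end{equation}
and let $Z(C_a)$ be its number of real zeros in a period, with multiplicity. Conrey, Farmer and Imamo\u{g}lu~\cite{CFI} proved that for iid real coefficients the mean of $Z(C_a)$, given $C_a\not\equiv0$, is at least $L+M$. We turn this inequality into an asymptotic formula.

Put $n=M-L+1$ and
\begin{equation}\label{eq:b}
m=\frac1n\sum_k a_k,\qquad \sigma^2=\sum_k|a_k-m|^2,\qquad b_k=\frac{a_k-m}{\sigma}.
\end{equation}
Let the phases $\theta_k$ be uniform on $[0,2\pi)$, independent of each other and of $a$, and set
\begin{equation}
W_k=\Re\frac{b_ke^{i\theta_k}}{\sum_j b_je^{i\theta_j}}.
\end{equation}
The event $\sigma=0$ will always have probability $o(1)$. We give all quantities the value $0$ there. Since $Z(C_a)\le 2M$, the choice of convention does not affect the results.

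\begin{theorem}\label{thm:mean}
Let the $a_k$ be iid, with a fixed distribution which is not a point mass. Then, as $M-L\to\infty$,
\begin{equation}
\E Z(C_a)=\E\max\Big\{L+M,\ \Big|\sum_{k=L}^M(2k-L-M)W_k\Big|\Big\}+o(M).
\end{equation}
\end{theorem}

The bound of~\cite{CFI} is the first entry of the maximum. What the second entry adds is measured by
\[
\kappa=\E\,\kappa(b),\qquad\text{where}\quad \kappa(b)=1-\sum_k|b_k|^4 .
\]
This is small only if one coefficient usually dominates all the others.

\begin{theorem}\label{thm:bounds}
Under the same assumptions the following hold.
\begin{enumerate}
\item[(i)] $\E Z(C_a)\le L+M+\min\{\kappa,\frac13\}(M-L)+o(M)$.
\item[(ii)] If $L=o(M)$, then $\E Z(C_a)\ge L+M+\frac1{160}\kappa M-o(M)$.
\item[(iii)] Let $L=\lfloor\lambda M\rfloor$ with $0\le\lambda<1$ fixed. Then $\E Z(C_a)=L+M+o(M)$ if and only if the tail $\P(|a_k|>t)$ is slowly varying, that is, it is positive for all $t$ and $\P(|a_k|>2t)\sim\P(|a_k|>t)$ as $t\to\infty$.
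\end{enumerate}
\end{theorem}

In particular, for $L=0$ the excess over the bound of~\cite{CFI} has order exactly $\kappa M$, up to $o(M)$. We have not optimized the constant $1/160$.

There is also a formula for individual polynomials. Write $Z(f;I)$ for the number of zeros of $f$ in an arc $I$ of $\mathbb R/2\pi\mathbb Z$, and $\E_\theta$ for the mean over the phases only.

\begin{theorem}\label{thm:as}
Let $a_0,a_1,\ldots$ be iid with a distribution which is not a point mass, and let $L=0$. Almost surely, for every arc $I$,
\begin{equation}\label{eq:as}
Z(C_a;I)=\frac{|I|}{\pi}\,\E_\theta\Big|\sum_{k=0}^M kW_k\Big|+o(M).
\end{equation}
If $\E|a_0|^2<\infty$, then $Z(C_a)/2M\to1/\sqrt3$ almost surely. If $\E|a_0|^2=\infty$, then almost surely
\[
\limsup_{M\to\infty}\frac{Z(C_a)}{2M}=1,\qquad \liminf_{M\to\infty}\frac{Z(C_a)}{2M}\le\frac23 .
\]
\end{theorem}

The earlier asymptotic results known to us all require the distribution to lie in a domain of attraction. Dunnage~\cite{Du} obtained the mean fraction $1/\sqrt3$ for normal coefficients. The same value was found by Flasche~\cite{F} for centered coefficients of finite variance, and by O.~Nguyen and Vu~\cite{NV}, with a power saving, when a moment of order greater than two exists. For stable domains of attraction, the introduction of~\cite{CFI} describes an earlier result on the mean for distributions with no atom at $0$, and Iksanov, Kabluchko and Marynych~\cite{IKM} found the limit law of the zeros in intervals of length $O(1/M)$. Theorem~\ref{thm:mean} needs neither moments nor regularity of the tail. This is possible because its main term is allowed to vary with~$M$.

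Almost sure convergence to $1/\sqrt3$ was proved by Angst and Poly~\cite{AP} for symmetric coefficients with a fourth moment. It also follows from the concentration estimates of H.~Nguyen and Zeitouni~\cite{NZ}, which require boundedness, a log-Sobolev inequality, or sufficiently many moments. Theorem~\ref{thm:as} gives the necessary and sufficient condition. Most of these papers include sine terms in the polynomial, and our theorems hold for that model as well.

Our results are asymptotic and we give no rate. The inequality of~\cite{CFI} holds for each $L$ and $M$, and it is optimal when the distribution may depend on them.

Independence is not needed for the results on the mean. A random vector is \emph{exchangeable} if permuting its entries does not change its distribution. For a unit vector $b=(b_L,\ldots,b_M)$ let
\begin{equation}\label{eq:N}
N(b)=\E_\theta\, Z\Big(\sum_k \Re\big(b_k e^{i(kx+\theta_k)}\big)\Big).
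\end{equation}

\begin{theorem}\label{thm:exch}
Let $a=(a_L,\ldots,a_M)$ run through a sequence of exchangeable vectors with $n\to\infty$. Suppose that for some constant $A$, with probability tending to $1$,
\begin{equation}\label{eq:A}
0<\sum_k|a_k|^2\le A\sigma^2 .
\end{equation}
Then for every arc $I$,
\begin{equation}\label{eq:L1}
\E\,\Big|Z(C_a;I)-\frac{|I|}{2\pi}N(b)\Big|=o(M),
\end{equation}
and parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:bounds} hold.
\end{theorem}

In this generality the constant $1/3$ in (i) is sharp. Indeed,
\[
\cos kx+\cos lx=2\cos\tfrac{(k+l)x}2\cos\tfrac{(k-l)x}2
\]
has $2\max\{k,l\}$ real zeros, and the mean of this over a random pair $\{k,l\}$ is $L+M+\frac13(M-L)+O(1)$.

The idea of the proofs is that shuffling a fixed list of coefficients has the same effect on the zeros as giving them independent phases. Section~\ref{sec:cos} makes this precise and proves the theorems. Section~\ref{sec:other} adds sine terms.

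\section{Cosine polynomials}\label{sec:cos}

Call an arc \emph{rational} if it has positive length and its endpoints lie in $2\pi\mathbb Q$. The whole circle counts as rational. A \emph{test function} is a finite sum $c(u)=\sum_l s_le^{it_lu}$ with $s_l,t_l\in\mathbb Q$. Given a rational arc $I$ and a test function $c$, put $c_k=c(k/M)$ and
\begin{equation}
\Psi(b)=\frac1{|I|}\int_I\exp\Big(i\Re\sum_k b_kc_ke^{ikx}\Big)dx-\E_\theta\exp\Big(i\Re\sum_k b_kc_ke^{i\theta_k}\Big).
\end{equation}
There are countably many pairs $(I,c)$.

The theorems rest on three statements about fixed vectors.

\begin{proposition}\label{prop:det}
Let $a$ run through a sequence of vectors satisfying \eqref{eq:A}, with $n\to\infty$. If $\Psi(b)\to0$ for every rational arc and every test function, then for every arc $I$,
\[
Z(C_a;I)=\frac{|I|}{2\pi}N(b)+o(M).
\]
\end{proposition}

\begin{proposition}\label{prop:shuffle}
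If $\sum b_k=0$ and $\sum|b_k|^2=1$, then the mean of $|\Psi|^2$ over the $n!$ rearrangements of $b$ is $O(n^{-1/9})$. The implied constant depends only on $I$ and $c$.
\end{proposition}

\begin{proposition}\label{prop:N}
For a unit vector $b$, let $\overline N(b)$ be the mean of $N$ over the rearrangements of $b$.
\begin{enumerate}
\item[(a)] If $b$ has at least three nonzero entries, then $N(b)=2\,\E_\theta|\sum kW_k|$.
\item[(b)] A rearrangement which moves no entry more than $J$ places changes $N$ by at most~$2J$.
\item[(c)] Along a sequence with $\max|b_k|\to0$ we have $N(b)=2(\sum k^2|b_k|^2)^{1/2}+o(M)$. Along a sequence with $|b_M|\to1$ we have $N(b)/M\to2$.
\item[(d)] With absolute implied constants,
\begin{gather*}
L+M\le\overline N(b)\le L+M+\min\{\kappa(b),\tfrac13\}(M-L)+O(\sqrt n),\\
\overline N(b)\ge M+\tfrac1{160}\kappa(b)M-O(L+\sqrt n).
\end{gather*}
\end{enumerate}
\end{proposition}

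Evaluating a fixed polynomial at a random point goes back to Salem and Zygmund~\cite{SZ}, and Angst and Poly~\cite{AP} used it to count zeros. In those papers the polynomial is compared with a Gaussian limit. Here it is compared with \eqref{eq:N}, which retains the sizes of the coefficients. This is why Proposition~\ref{prop:shuffle} can be uniform in~$b$.

We will twice use the following inequality. If $\sum v_k=0$ and $\tau$ is a uniform random permutation, then $\E\, v_{\tau(k)}\overline{v_{\tau(l)}}=-\sum_j|v_j|^2/(n(n-1))$ for $k\ne l$. Hence for any numbers $d_k$,
\begin{equation}\label{eq:perm}
\E\Big|\sum_k v_{\tau(k)}d_k\Big|^2\le\frac1{n-1}\sum_k|v_k|^2\sum_k|d_k|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exch}]
Given the multiset of its entries, $a$ is a uniform random rearrangement. By Proposition~\ref{prop:shuffle}, $\Psi(b)\to0$ in probability for each pair $(I,c)$. Realize all the vectors on one probability space. Every subsequence has a further subsequence along which the hypotheses of Proposition~\ref{prop:det} hold almost surely. Since $Z(C_a)$ and $N(b)$ lie in $[0,2M]$, this gives \eqref{eq:L1}. Hence $\E Z(C_a)=\E\overline N(b)+o(M)$, and (i) and (ii) follow from Proposition~\ref{prop:N}(d).
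\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Choose two disjoint compact intervals of positive probability. By the law of large numbers, with probability tending to $1$ each contains at least a fixed positive proportion of the $a_k$. Whatever $m$ is, its distance from one of the intervals is at least a fixed multiple of $1+|m|$. So for some constant $c_0>0$, with probability tending to $1$,
\begin{equation}\label{eq:spread}
\sigma^2\ge c_0n(1+|m|^2)\quad\text{and $b$ has at least three nonzero entries.}
\end{equation}
As $\sum|a_k|^2=\sigma^2+n|m|^2$, this implies \eqref{eq:A}. If $b$ has exactly two nonzero entries, they have equal modulus and the corresponding $W_k$ equal $1/2$, so that event contributes $o(M)$ to all our expectations. Theorem~\ref{thm:exch} and Proposition~\ref{prop:N}(a) now give
\[
\E Z(C_a)=\E|L+M+Y|+o(M),\qquad Y=\sum_k(2k-L-M)W_k,
\]
because $\sum W_k=1$. We finish with the reversal idea of~\cite{CFI}. Reversing the order of the pairs $(a_k,\theta_k)$ preserves their distribution and changes the sign of $Y$. Finally, $\frac12(|s+Y|+|s-Y|)=\max\{s,|Y|\}$ for $s\ge0$.
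\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We have just checked \eqref{eq:A}, so only (iii) remains. If the tail of $|a_k|$ is slowly varying, so is that of $|a_k|^2$. Darling's theorem \cite{Da,MR} says that for nonnegative iid variables with a slowly varying tail, the ratio of the maximum to the sum tends to $1$ in probability. Since $|m|^2\le\frac1n\sum|a_k|^2$ and $\sigma^2\le\sum|a_k|^2$,
\begin{equation}\label{eq:dom}
|a_j|^2\sim\sum_k|a_k|^2\quad\text{implies}\quad|b_j|\to1 .
\end{equation}
Thus $\kappa\to0$, and $\E Z(C_a)=\E\overline N(b)+o(M)=L+M+o(M)$ by Proposition~\ref{prop:N}(d).

For the converse, consider first a sequence of fixed unit vectors with $\max|b_k|\to0$. By \eqref{eq:perm} with $v_k=|b_k|^2-1/n$, under a random rearrangement $\sum(k/M)^2|b_k|^2$ tends to $(1+\lambda+\lambda^2)/3$ in probability. So by Proposition~\ref{prop:N}(c),
\[
\overline N(b)/M\to2\sqrt{(1+\lambda+\lambda^2)/3}>1+\lambda .
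\]
Hence there is an $\eta>0$ such that $\overline N(b)\ge L+M+\eta M$ whenever $\max|b_k|\le\eta$. We always have $\overline N(b)\ge L+M$, and $n$ takes every large integer value as $M$ increases. So it suffices to show that if the tail is not slowly varying, then
\[
\limsup_{n\to\infty}\P(\max|b_k|\le\eta)>0 .
\]

For a bounded distribution this follows from \eqref{eq:spread}. Otherwise there are $c_1>0$ and arbitrarily large $t$ with $\P(t<|a_k|\le2t)\ge c_1\P(|a_k|>t)$. For such $t$ take $n=\lfloor1/\P(|a_k|>t)\rfloor$, and fix an integer $q\ge16A/\eta^2$. With probability at least $c_1^q/(e\,q!)-o(1)$, exactly $q$ of the $|a_k|$ lie in $(t,2t]$, the others are at most $t$, and \eqref{eq:A} holds. Then $\sigma^2\ge qt^2/A$ and $|a_k-m|\le4t$, so $\max|b_k|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Write $\sigma_M$, $b^{(M)}$ and $\Psi_M$ to show the dependence on $M$. By the strong law, \eqref{eq:spread} holds almost surely for all large $M$. By Propositions~\ref{prop:det} and~\ref{prop:N}(a), formula \eqref{eq:as} will follow if $\Psi_M\to0$ almost surely for each pair $(I,c)$. A single new coefficient can change the polynomial completely, so we interpolate along a random subsequence.

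The numbers $\ell_M=\log(M\sigma_M^2)$ increase to infinity. If $M\le M'$ and $b^{(M)}$ is padded with zeros, its inner product with $b^{(M')}$ is $\sigma_M/\sigma_{M'}$. Since $c$ is bounded and Lipschitz, Parseval's identity gives
\begin{equation}\label{eq:interp}
|\Psi_M-\Psi_{M'}|\ll\Big(1-\frac{\sigma_M}{\sigma_{M'}}\Big)^{1/2}+1-\frac M{M'}\ll(\ell_{M'}-\ell_M)^{1/2}.
\end{equation}

Fix $0<\eta\le1$, and let $\xi$ be uniform on $[0,1]$ and independent of the coefficients. Let $E_M$ be the event that $\sigma_M>0$ and $(\ell_M,\ell_{M+1}]$ meets $\eta(\xi+\mathbb Z)$. When $\sigma_M>0$ we have
\[
d_M:=1-\frac{\sigma_M^2}{\sigma_{M+1}^2}=\frac{M+2}{M+1}\,\big|b^{(M+1)}_{M+1}\big|^2,
\]
and the right side has mean at most $1/(M+1)$ by exchangeability. Also $\min\{1,-\eta^{-1}\log(1-d_M)\}\le2d_M/\eta$. Averaging first over $\xi$, we get $\P(E_M)\le3/(\eta M)$.

The event $E_M$ is invariant under permutations of $a_0,\ldots,a_M$. So Proposition~\ref{prop:shuffle} gives
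\[
\sum_M\E\big[\mathbf 1_{E_M}|\Psi_M|^2\big]\ll\eta^{-1}\sum_M M^{-10/9}<\infty .
\]
Thus, almost surely, $\Psi_M\to0$ along the infinitely many $M$ for which $E_M$ occurs. For any large $M$, the first $M'\ge M$ for which $E_{M'}$ occurs satisfies $\ell_{M'}-\ell_M\le\eta$. By \eqref{eq:interp}, $\limsup|\Psi_M|\ll\sqrt\eta$. Letting $\eta\to0$ proves \eqref{eq:as}.

If the variance is finite, the strong law and partial summation give $\max|b_k|\to0$ and $\sum(k/M)^2|b_k|^2\to1/3$ almost surely. Now apply Proposition~\ref{prop:N}(c).

Suppose the variance is infinite. Put $Y_k=|a_k|^2$ and $T_k=1+Y_0+\cdots+Y_k$, and fix $R\ge1$. Then almost surely $Y_{k+1}>RT_k$ infinitely often. This is due to Kesten~\cite{Ke}, and we include a proof. The function $\psi(y)=\E\min\{Y_0,y\}$ is concave and unbounded, with right derivative $\psi'(y)=\P(Y_0>y)$. Put
\[
p_k=\psi'(RT_k),\qquad \zeta_k=Rp_k\frac{\min\{Y_{k+1},RT_k\}}{\psi(RT_k)}.
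\]
Given $a_0,\ldots,a_k$, the mean of $\zeta_k$ is $Rp_k$. On the event that $Y_{k+1}\le RT_k$ for all large $k$, the conditional Borel--Cantelli lemma gives $\sum p_k<\infty$, and hence $\sum\zeta_k<\infty$, almost surely. On the same event, concavity gives $\log\psi(RT_{k+1})-\log\psi(RT_k)\le\zeta_k$ for large $k$. As $T_k\to\infty$, the event is null.

Since $R$ is arbitrary, \eqref{eq:dom} shows that $|b^{(M)}_M|\to1$ along a subsequence. The upper limit is therefore $1$, by Proposition~\ref{prop:N}(c). Finally, $\liminf N(b^{(M)})/2M$ is almost surely constant by Proposition~\ref{prop:N}(b) and the Hewitt--Savage law. It is at most $2/3$ by Fatou's lemma and Proposition~\ref{prop:N}(d).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}
We count zeros in a random window of length $1/M$. The first lemma shows that windows with many zeros matter only if the polynomial is often small. It is a variant of a lemma of Nguyen and Zeitouni \cite[Section~5]{NZ}.

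\begin{lemma}\label{lem:cluster}
Let $f\not\equiv0$ be a real trigonometric polynomial of degree at most $M$, with root mean square $\|f\|$. Let $x$ be uniform on the circle and $\nu=Z(f;[x,x+1/M))$. For $T\ge40$ and $\eps>0$,
\[
\E\big[\nu\mathbf 1_{\nu\ge2T}\big]\le80\Big(\P(|f(x)|\le\eps)+2^{-T}\|f\|/\eps\Big).
\]
\end{lemma}

\begin{proof}
Bisect $[0,2\pi)$ repeatedly into half-open dyadic arcs, and call such an arc $J$ \emph{crowded} if $Z(f;J)>20M|J|$. The whole circle is not crowded. So a maximal crowded arc has a parent which is not crowded, and it satisfies $Z(f;J)\le40M|J|$. Let $\Omega$ be the union of the maximal crowded arcs which contain at least $T$ zeros. These are disjoint, so $Z(f;\Omega)\le40M|\Omega|$.

Let $J$ be one of them, with $q$ zeros. By Rolle's theorem $f^{(q-1)}$ vanishes somewhere in $J$. Interpolation at $q-1$ of the zeros gives
\[
\sup_J|f|\le\frac{|J|^{q-1}}{(q-1)!}\sup_J|f^{(q-1)}|\le\frac{|J|^{q-1}}{(q-1)!}\int_J|f^{(q)}| .
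\]
Since $(M|J|)^q/(q-1)!\le q(e/20)^q\le4^{-q}$, it follows that
\[
\int_J|f|\le2^{-T}\int_Jh,\qquad h=\sum_{j\ge1}(2M)^{-j}|f^{(j)}| .
\]
By Parseval's identity the mean of $h$ is at most $\|f\|$. Summing over $J$ gives
\[
\frac{|\Omega|}{2\pi}\le\P(|f(x)|\le\eps)+2^{-T}\|f\|/\eps .
\]

The window meets at most two dyadic arcs of the generation with length in $[1/M,2/M)$. If $\nu\ge2T$, one of them contains at least $\nu/2\ge T$ of the zeros in the window. That arc is crowded, so it lies in $\Omega$. Therefore $\E[\nu\mathbf 1_{\nu\ge2T}]\le2Z(f;\Omega)/(2\pi M)\le80|\Omega|/2\pi$.
\end{proof}

From now on $\nu(g)$ denotes the number of zeros of $g$ in $[0,1)$. As in~\cite{IKM}, we use convergence in law of random entire functions, for the topology of locally uniform convergence. By the mean value inequality and Montel's theorem, a family is tight if $\E|g(z)|^2$ is bounded on compact sets, uniformly over the family.

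\begin{lemma}\label{lem:limit}
For a unit vector $b$ let $F_b(t)=\sum_k b_ke^{i(\theta_k+kt/M)}$. Every sequence of unit vectors has a subsequence along which $F_b$ converges in law. Let $F$ be the limit, and let $G=\Re F$ on the real line. Then almost surely $G(0)G(1)\ne0$ and all real zeros of $G$ are simple. Moreover $N(b)/(2\pi M)\to\E\nu(G)$ along the subsequence.
\end{lemma}

\begin{proof}
Tightness follows from $\E|F_b(z)|^2\le e^{2|z|}$. The law of $F$ is invariant under real translations and under multiplication by $e^{i\varphi}$. We claim that
\begin{equation}\label{eq:small}
\P(|F(0)|<\eps)=O(\eps).
\end{equation}
We may assume $\max|b_k|\to\rho$. If $\rho=0$, then $F(0)$ is a standard complex Gaussian by Lindeberg's theorem. If $\rho>0$, conditioning on all phases except that of a largest entry gives $\P(|F_b(0)|<\eps)\le\eps/\max|b_k|$, and we pass to the limit.

By \eqref{eq:small}, the set of $t\in[-R,R]$ with $|F(t)|<\eps$ has expected measure $O(R\eps)$. A multiple zero of $F$ in $(-R,R)$ would make this measure at least a positive multiple of $\sqrt\eps$ for all small $\eps$. So by Fatou's lemma, $F$ almost surely has no multiple real zero.

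Fix such an $F$, and suppose $\Re(e^{i\varphi}F)$ has a multiple real zero $t$. If $F(t)=0$, then $\Re(e^{i\varphi}F'(t))=0$, which allows only countably many $\varphi$ in all. If $F(t)\ne0$, then $\pi/2-\varphi$ is, modulo $\pi$, a critical value of a local branch of $\arg F$. So the exceptional $\varphi$ form a null set. By rotation invariance, $G$ almost surely has only simple zeros. The two invariances and \eqref{eq:small} also give $G(0)G(1)\ne0$.

It follows that $\nu(\Re F_b)\to\nu(G)$ in law. If $f$ is the polynomial in \eqref{eq:N} and $x$ is uniform, then $t\mapsto f(x+t/M)$ has the law of $\Re F_b$. So $\nu=\nu(\Re F_b)$ has mean $N(b)/(2\pi M)$, and Lemma~\ref{lem:cluster} gives
\begin{equation}\label{eq:ui}
\limsup\E\big[\nu\mathbf 1_{\nu\ge2T}\big]\le80\big(\P(|G(0)|\le\eps)+2^{-T}/\eps\big).
\end{equation}
Letting $T\to\infty$ and then $\eps\to0$ shows that the means converge.
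\end{proof}

The lemma does not require $M\to\infty$. Taking $L$ and $M$ fixed, it shows that $N(b)$ is continuous in $b$, and that the polynomial in \eqref{eq:N} almost surely has only simple real zeros.

We now prove the proposition. It suffices to work along a subsequence as in Lemma~\ref{lem:limit}. Let $x$ be uniform on a rational arc $I$, and put $g(t)=\sigma^{-1}C_a(x+t/M)$. By \eqref{eq:A} and orthogonality, $\E|g(z)|^2\le2\pi Ae^{2|z|}/|I|$, so these functions are tight. For real $t$,
\[
g(t)=\Re\sum_k b_ke^{ik(x+t/M)}+\Re\Big(\frac m\sigma\sum_k e^{ik(x+t/M)}\Big).
\]
The last term tends to $0$ in probability, because $|m|/\sigma\le\sqrt{A/n}$ and $|\sum e^{iky}|\le1/|\sin(y/2)|$. The hypothesis on $\Psi$ therefore gives
\[
\E\exp\Big(i\sum_l s_lg(t_l)\Big)\to\E\exp\Big(i\sum_l s_lG(t_l)\Big)
\]
for all rational $s_l,t_l$. Hence $g\to G$ in law in $C^1[0,1]$, and $\nu(g)\to\nu(G)$ in law.

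Apply Lemma~\ref{lem:cluster} to $C_a/\sigma$, using the convergence just proved for the whole circle. This gives \eqref{eq:ui} for $\nu(g)$, up to a constant factor depending on $A$ and $I$. So $\E\nu(g)\to\E\nu(G)$, which says that
\[
M\int_IZ\big(C_a;[x,x+1/M)\big)\,dx=\frac{|I|}{2\pi}N(b)+o(M).
\]
If $I$ is the whole circle, the left side is $Z(C_a)$. In general it lies between the numbers of zeros in the arcs obtained by shrinking and by enlarging $I$ by $1/M$ at each end. Since $N(b)\le2M$, approximating an arbitrary arc from inside and outside by rational arcs completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:shuffle}}
The law of a shuffled sum $\sum b_{\tau(k)}y_k$ depends only on the multiset of the $y_k$, and by \eqref{eq:perm} it changes little when that multiset changes little. Comparisons of this kind go back to H\'ajek~\cite{H}.

Fix a vector of phases $\phi'$. For another vector of phases $\phi$ put
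\[
y_k(\phi)=c_k\big(e^{i\phi_k}-e^{i\phi'_k}\big),\qquad H(\phi)=\E_\tau\exp\Big(i\Re\sum_k b_{\tau(k)}y_k(\phi)\Big).
\]
Let $\mathbf x$ be the vector $(kx)_{L\le k\le M}$. In $|\Psi|^2=\Psi\overline\Psi$, write the second factor as a difference of two averages over $\phi'$. This gives
\begin{equation}\label{eq:square}
\E_\tau|\Psi|^2\le\frac{4\pi}{|I|}\,\sup_{\phi'}\,\E\,|H(\mathbf x)-H(\theta)|,
\end{equation}
where now $x$ is uniform on the whole circle.

The $y_k$ lie in a disc depending only on $c$. Cover it by $O(h^{-2})$ disjoint squares $Q$ of side $h=n^{-1/8}$, and let $n_Q(\phi)$ count the $k$ with $y_k(\phi)\in Q$. Match the points $y_k(\mathbf x)$ with the points $y_k(\theta)$, within the same square as far as possible. Since $H$ is symmetric in the $y_k$, inequality \eqref{eq:perm} gives
\begin{equation}\label{eq:match}
|H(\mathbf x)-H(\theta)|^2\ll h^2+\frac1n\sum_Q|n_Q(\mathbf x)-n_Q(\theta)| .
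\end{equation}

We have $n_Q(\phi)=\sum_k\chi_k(\phi_k)$, where $\chi_k$ is the indicator of a union of boundedly many arcs. Thus $\widehat\chi_k(p)\ll1/|p|$ for $p\ne0$. Apart from the term $k=0$, the sums $n_Q(\mathbf x)$ and $n_Q(\theta)$ have the same mean, and the second has variance at most $n$. For $k,l\ge1$ write $k/l=k'/l'$ in lowest terms. Then
\[
\operatorname{Cov}\big(\chi_k(kx),\chi_l(lx)\big)=\sum_{j\ne0}\widehat\chi_k(jl')\overline{\widehat\chi_l(jk')}\ll\frac1{k'l'} .
\]
For fixed $k$, the at most $n$ pairs $(k',l')$ are distinct, so $\sum_l1/(k'l')\le(\sum_{p\le n}1/p)^2$. Hence $n_Q(\mathbf x)$ has variance $O(n\log^2n)$, and $\E|n_Q(\mathbf x)-n_Q(\theta)|\ll\sqrt n\log n$.

The right side of \eqref{eq:match} therefore has mean $O(n^{-1/4}\log n)$, uniformly in $\phi'$ and $b$. The proposition follows from \eqref{eq:square} and the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Proposition~\ref{prop:N}}
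Part (c) follows from Lemma~\ref{lem:limit}. If $|b_M|\to1$, then $G(t)=\cos(\theta+t)$ with $\theta$ uniform, and $\E\nu(G)=1/\pi$. If $\max|b_k|\to0$, pass to a subsequence on which $\sum(k/M)^2|b_k|^2\to v$. By Lindeberg's theorem, $G$ is a centered stationary Gaussian process with $\E G(0)^2=1/2$ and $\E G'(0)^2=v/2$. Rice's formula gives $\E\nu(G)=\sqrt v/\pi$.

For the other parts we count the crossings of a hypersurface by a linear flow on a torus, in the spirit of Kac~\cite{Ka}. Let $r_1\ge\cdots\ge r_d$ be the moduli of the nonzero entries of $b$, and $k_1,\ldots,k_d$ their positions. Absorb the signs into the phases and put $S(\theta)=\sum r_je^{i\theta_j}$. Outside a finite set, $\{\Re S=0\}$ is a smooth hypersurface in $(\mathbb R/2\pi\mathbb Z)^d$. On it define
\[
d\mu=\frac{\pi}{(2\pi)^d}\,\frac{d\,\mathrm{Area}}{|\nabla\Re S|},\qquad D(u)=\int\Big|\sum_j u_jr_j\sin\theta_j\Big|\,d\mu\quad(u\in\mathbb R^d).
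\]
By the area formula for the map $(\theta,t)\mapsto\theta-tu$, the number $D(u)$ is the expected number of $t\in[0,\pi)$ with $\Re S(\theta+tu)=0$. So
\begin{equation}\label{eq:ND}
N(b)=2D(k_1,\ldots,k_d).
\end{equation}
For $u=(1,\ldots,1)$ there is almost surely exactly one such $t$. Hence, if $g\ge0$ is unchanged by adding a common constant to all the $\theta_j$, the area formula gives
\begin{equation}\label{eq:flow}
\int g\,|\Im S|\,d\mu=\E_\theta\, g .
\end{equation}

Take $g=|\Re(S^{-1}\sum k_jr_je^{i\theta_j})|$. Where $\Re S=0$ and $S\ne0$, we have $g\,|\Im S|=|\sum k_jr_j\sin\theta_j|$. The map $S$ is a submersion except on the finitely many circles where all $\theta_j$ agree modulo $\pi$. So for $d\ge3$ the set $\{S=0\}$ has dimension at most $d-2$ and is $\mu$-null. This proves (a).

Put $w_j=r_j|\sin\theta_j|$. Let the $\epsilon_j$ be independent random signs, let the $V_j$ be independent and uniform on $[-1,1]$, and define
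\[
\alpha(w)=\E\Big|\sum_j w_j\epsilon_j\Big|,\qquad\beta(w)=\E\Big|\sum_j w_jV_j\Big| .
\]
Since $\mu$ is invariant under each reflection $\theta_j\mapsto-\theta_j$,
\[
D(u)=\int\E\Big|\sum_j u_jw_j\epsilon_j\Big|\,d\mu,\qquad\int\alpha(w)\,d\mu=D(1,\ldots,1)=1 .
\]
Thus $D$ is a seminorm equal to $1$ at every vertex of $[-1,1]^d$, and so
\begin{equation}\label{eq:lip}
|D(u)-D(u')|\le\max_j|u_j-u'_j| .
\end{equation}
This proves (b). Under a random rearrangement each $k_j$ has mean $(L+M)/2$, so Jensen's inequality gives $\overline N(b)\ge L+M$.

Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$, and generate the random rearrangement by $k_j=L-1+\operatorname{rank}(U_j)$. The Dvoretzky--Kiefer--Wolfowitz inequality gives $\E\max_j|k_j-L-(M-L)U_j|=O(\sqrt n)$. By \eqref{eq:ND} and \eqref{eq:lip},
\[
\big|\overline N(b)-(M-L)(1+2\Delta)\big|\le2L+O(\sqrt n),
\]
where
\[
\Delta=\E D(U_1,\ldots,U_d)-\frac12=\int\Big(\beta(w)-\frac{\alpha(w)}2\Big)d\mu .
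\]
So (d) will follow from
\begin{equation}\label{eq:Delta}
\frac{\kappa(b)}{320}\le\Delta\le\min\Big\{\frac{\kappa(b)}2,\frac16\Big\}.
\end{equation}
Since $N$ is continuous, we may assume that no sum $\sum\pm r_j$ vanishes. Then $0$ is a regular value of $\Re S$.

\begin{lemma}\label{lem:khin}
If $w_j\ge0$ and $|w|^2=\sum w_j^2\le1$, then
\begin{equation}\label{eq:khin}
\frac{\alpha(w)}2+\frac1{40}\sum_{i<j}w_i^2w_j^2\le\beta(w)\le\frac23\alpha(w).
\end{equation}
If also $w_1>0$, then
\begin{equation}\label{eq:khin2}
\beta(w)\le\Big(\frac12+\frac{|w|^2-w_1^2}{6w_1^2}\Big)\alpha(w).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $|w|=1$. Let $\delta=1-w_1^2$. For real $y$,
\begin{equation}\label{eq:one}
\begin{aligned}
\E|w_1\epsilon_1+y|&=w_1+(|y|-w_1)_+,\\
\E|w_1V_1+y|&=\frac{w_1^2+y^2-(|y|-w_1)_+^2}{2w_1}.
\end{aligned}
\end{equation}
So $\alpha\ge w_1$ and $\beta\le w_1/2+\delta/(6w_1)$, which gives \eqref{eq:khin2}. For the rest of the proof let $w_1$ be the largest entry.

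We need the fact that $\beta$ is a Schur-convex function of $(w_j^2)$. Comparisons of this type are due to Lata{\l}a and Oleszkiewicz~\cite{LO}, and this one can be checked directly. Let $Y$ be $\sum_{j\ge3}w_jV_j$ plus a small independent centered Gaussian. Its density $p$ is even and nonincreasing on $[0,\infty)$. For $s\ge t>0$ and $B(s,t)=\E|sV_1+tV_2+Y|$, integration by parts gives $\partial_sB=s\,\E[(1-V_1^2)p(sV_1+tV_2)]$. Therefore
\[
\frac{\partial_sB}s-\frac{\partial_tB}t=\frac12\E\Big[(V_2^2-V_1^2)\big(p(sV_1+tV_2)-p(tV_1+sV_2)\big)\Big]\ge0,
\]
because $(tV_1+sV_2)^2-(sV_1+tV_2)^2=(s^2-t^2)(V_2^2-V_1^2)$. Letting the Gaussian tend to $0$ proves Schur-convexity.

If $w_1^2\le1/2$, we conclude that $\beta\le\E|V_1+V_2|/\sqrt2=\frac23\cdot\frac1{\sqrt2}$. Szarek's inequality~\cite{Sz} says that $\alpha\ge1/\sqrt2$ for every unit vector, so $\beta\le\frac23\alpha$. If $w_1^2\ge1/2$, the same bound follows from \eqref{eq:khin2}.

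For the lower bound, suppose first that $w_1^2\ge5/9$, so that $\delta/w_1^2\le4/5$. Use \eqref{eq:one} together with
\[
(|y|-w_1)_+\le\frac{y^2}{4w_1},\qquad(|y|-w_1)_+\le\frac{27y^4}{256w_1^3}.
\]
The fourth moments of $\sum_{j>1}w_jV_j$ and $\sum_{j>1}w_j\epsilon_j$ are at most $\delta^2/3$ and $3\delta^2$. Hence
\[
\beta-\frac\alpha2\ge\frac\delta{6w_1}-\Big(\frac1{96}+\frac{81}{512}\Big)\frac{\delta^2}{w_1^3}\ge\frac\delta{40}.
\]
This suffices, since $\sum_{i<j}w_i^2w_j^2\le(1-w_1^4)/2\le\delta$.

Now suppose $w_1^2\le5/9$. We claim that $\alpha\le2/\sqrt5$. If $w_1^2\ge1/4$, this follows from $\alpha\le w_1+\delta/(4w_1)$. If $w_1^2\le1/4$, use
\[
y^6-13y^4+\tfrac{223}3y^2-90y+\tfrac{800}{27}=\big(y^2-3y+\tfrac53\big)^2\big(y^2+6y+\tfrac{32}3\big)\ge0
\]
with $y=|\sum w_j\epsilon_j|$. Here $\E y^4=3-2\sum w_j^4$ and $\E y^6=15-30\sum w_j^4+16\sum w_j^6$. So
\[
90\alpha\le80-4\sum w_j^4+16\sum w_j^6\le80,
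\]
which proves the claim. On the other hand, comparison with long vectors of equal entries and the central limit theorem give $\beta\ge\sqrt{2/(3\pi)}$. Thus $\beta-\alpha/2\ge0.4606-0.4473>1/80$. This suffices, since $\sum_{i<j}w_i^2w_j^2\le1/2$.
\end{proof}

We return to \eqref{eq:Delta}. Integrating the upper bound in \eqref{eq:khin} gives $\Delta\le1/6$. Next put $\gamma=1-r_1^2\le\kappa(b)$ and $S_1=S-r_1e^{i\theta_1}$. We have $|w|^2-w_1^2\le\gamma$, so Lemma~\ref{lem:khin} gives
\[
\beta-\frac\alpha2\le\frac\alpha6\min\Big\{1,\frac\gamma{w_1^2}\Big\}\le\frac\alpha6\,(\gamma+1-w_1^2).
\]
By reflection invariance, $\alpha$ can be replaced by $|\Im S|$ in the integral of the right side. Where $\Re S=0$ we have $1-w_1^2=\gamma+(\Re S_1)^2\le\gamma+|S_1|^2$. So \eqref{eq:flow} gives
\[
\Delta\le\tfrac16\,\E_\theta\big(2\gamma+|S_1|^2\big)=\gamma/2\le\kappa(b)/2 .
\]

Finally, fix $i<j$. If the uniform distribution of $\theta$ is weighted by $2\sin^2\theta$, then $\cos\theta$ has the law of the real part of a uniform point of the unit disc. Let $S'$ be $S$ with the phase factors of terms $i$ and $j$ replaced by independent uniform points of the disc. Its law is rotation invariant, and $\E|S'|^2\le1$. By the coarea formula, Fatou's lemma and Jensen's inequality,
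\[
4\int\sin^2\theta_i\sin^2\theta_j\,d\mu=\lim_{\eps\to0}\frac\pi{2\eps}\P(|\Re S'|<\eps)\ge\E\frac1{|S'|}\ge1 .
\]
Integrating the lower bound in \eqref{eq:khin} now gives
\[
\Delta\ge\frac1{160}\sum_{i<j}r_i^2r_j^2=\frac{\kappa(b)}{320}.
\]
This proves \eqref{eq:Delta} and the proposition. \qed

\section{Sine terms and other cases}\label{sec:other}

All four theorems hold for complex coefficients $a_k$, with $C_a$ replaced by
\begin{equation}\label{eq:gen}
\Re\sum_{k=L}^M a_ke^{ikx}=\sum_{k=L}^M\big(\Re a_k\,\cos kx-\Im a_k\,\sin kx\big).
\end{equation}
The definitions \eqref{eq:b} and \eqref{eq:N} and the proofs of Section~\ref{sec:cos} were written so as to apply, with two adjustments. In deriving \eqref{eq:spread}, use two disjoint closed discs in place of intervals. In Proposition~\ref{prop:det}, assume also that \eqref{eq:gen} is not identically zero. Under \eqref{eq:A} this can fail only if $a_0$ is the sole nonzero coefficient. That has probability at most $1/n$ for an exchangeable vector, and it almost surely happens for only finitely many $M$ in the setting of Theorem~\ref{thm:as}.

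The real and imaginary parts of $a_k$ may have any joint distribution other than a point mass. Purely imaginary coefficients give sine polynomials. Coefficients on a fixed line through the origin give the other family treated in~\cite{CFI}. Independent and identically distributed parts give the model of \cite{AP,F,NZ}, so there too the fraction of real zeros converges almost surely if and only if the variance is finite.

The theorems also hold when zeros are counted without multiplicity. In the proof of Proposition~\ref{prop:det} the limit $G$ has only simple zeros, so the number of distinct zeros of $g$ in $[0,1)$ has the same limit law as $\nu(g)$, and it is at most $\nu(g)$.

\end{document}
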